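\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Her}{\mathcal{H}}
\newcommand{\Str}{\mathfrak{A}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\eqs}{=^{*}}
\newcommand{\neqs}{\neq^{*}}
\newcommand{\rest}{\restriction}
\newcommand{\rk}[1]{\ulcorner #1\urcorner}
\newcommand{\eps}{\varepsilon}

\title[Non-trivially non-trivial automorphisms in $L$]{Non-trivially non-trivial automorphisms in the constructible universe}
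\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in $L$, for an uncountable cardinal $\kappa$, the algebra $\Pw(\kappa)/\fin$ has a non-trivial automorphism that is trivial on all sets of size less than $\kappa$ if and only if $\kappa$ is inaccessible and not weakly compact. At these cardinals the automorphism can be made non-trivial on every set of size $\kappa$. At all other cardinals above $\omega_1$, non-existence is a theorem of ZFC. For $\omega_1$ we show that in $L$ every automorphism of $\Pw(\kappa)/[\kappa]^{<\kappa}$ is trivial when $\kappa$ is a successor cardinal. These results strengthen a consistency theorem of Po\'or and Zhang and answer two of their questions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $I$ be an ideal on an infinite cardinal $\kappa$ and let $\Phi$ be an automorphism of $\Pw(\kappa)/I$. Given $X\subseteq\kappa$, a function $h\colon X\to\kappa$ \emph{induces $\Phi$ on $X$} if
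\[
\Phi([B]_I)=[h[B]]_I\qquad\text{for all }B\subseteq X.
\]
When there is such a function, $\Phi$ is \emph{trivial on $X$}. It is \emph{trivial} if it is trivial on $\kappa$. The sets on which $\Phi$ is trivial form an ideal $T(\Phi)$, possibly improper. We consider the ideals $I_\lambda=[\kappa]^{<\lambda}$, and mostly $\fin=I_\omega$.

For $\Pw(\omega)/\fin$, the existence of non-trivial automorphisms follows from CH by Rudin \cite{Rudin} and consistently fails by Shelah \cite{Shelah}. Veli\v{c}kovi\'c \cite{Vel93} proved that under PFA there are none on any $\Pw(\kappa)/\fin$, and that $\mathrm{OCA}_{\mathrm T}+\mathrm{MA}_{\aleph_1}$ is enough for $\kappa\le\omega_1$. A non-trivial automorphism at one cardinal extends by the identity to every larger one. The following notion of Shelah and Stepr\=ans \cite{ShSt16} excludes examples of this kind.

\begin{definition}
For uncountable $\kappa$, an automorphism $\Phi$ of $\Pw(\kappa)/\fin$ is \emph{non-trivially non-trivial} if $[\kappa]^{<\kappa}\subseteq T(\Phi)$ and $\kappa\notin T(\Phi)$.
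\end{definition}

The earlier results on these automorphisms are the following.
\begin{enumerate}
\item By Shelah--Stepr\=ans \cite{ShSt16} and Larson--McKenney \cite{LM16}, there are none strictly between $\omega_1$ and the first inaccessible cardinal.
\item By Shelah--Stepr\=ans \cite{ShSt18}, their existence at $\omega_1$ is independent of $\mathrm{ZFC}+\mathrm{CH}$. The example is added by forcing with a Suslin tree obtained from $\diamondsuit^+$.
\item Po\'or and Zhang \cite[Theorem 1.7]{PZ} added one at an inaccessible $\kappa$ by an iteration of length $\kappa^+$. For each infinite $\lambda\le\kappa$, it induces an automorphism of $\Pw(\kappa)/I_\lambda$ that is trivial on no set of size $\kappa$. For the single ideal $I_\kappa$, nowhere trivial automorphisms had been obtained from $2^\kappa=\kappa^+$ by Kellner and Shelah \cite{KSh}.
\end{enumerate}

Both known non-trivially non-trivial automorphisms are thus generic objects. Po\'or and Zhang asked the following.

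\begin{question}[{\cite[Question 5.3]{PZ}}]\label{q:L}
Does $L$ contain a non-trivially non-trivial automorphism at $\omega_1$, or at the least inaccessible cardinal?
\end{question}

\begin{question}[{\cite[Question 5.1]{PZ}}]\label{q:prime}
For inaccessible $\kappa$ and an automorphism $\Phi$ of $\Pw(\kappa)/\fin$, can $T(\Phi)$ be a prime ideal extending $[\kappa]^{<\kappa}$?
\end{question}

Our main result settles the existence problem in $L$ at every cardinal. In particular, the answer to Question~\ref{q:L} is no at $\omega_1$ and yes at the least inaccessible.

\begin{theorem}\label{thm:main}
Assume $V=L$ and let $\kappa$ be an uncountable cardinal. Then $\Pw(\kappa)/\fin$ has a non-trivially non-trivial automorphism if and only if $\kappa$ is inaccessible and not weakly compact.
\end{theorem}

This combines three theorems. The first gives the full conclusion of \cite[Theorem 1.7]{PZ} without forcing.

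\begin{theorem}\label{thm:exist}
Let $\kappa$ be inaccessible and not weakly compact, and assume $V=L[S]$ for a bounded set $S\subseteq\kappa$. Then there is an automorphism $\Phi$ of $\Pw(\kappa)/\fin$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item on each $\beta<\kappa$, $\Phi$ is induced by a permutation of $\beta$;
\item for each infinite $\lambda\le\kappa$, $\Phi$ induces an automorphism $\Phi_\lambda$ of $\Pw(\kappa)/I_\lambda$, and $\Phi_\lambda$ is trivial on no $X\in[\kappa]^\kappa$.
\end{enumerate}
\end{theorem}

The second is a theorem of ZFC. It shows that the assumptions on $\kappa$ are necessary, and it answers Question~\ref{q:prime} negatively. Its proof develops arguments of \cite{LM16,ShSt16}, which cover the cardinals below the first inaccessible.

\begin{theorem}\label{thm:zfc}
Let $\kappa>\omega_1$ and let $\Phi$ be a non-trivially non-trivial automorphism of $\Pw(\kappa)/\fin$. Then $\kappa$ is inaccessible and not weakly compact, and $T(\Phi)$ is $\kappa$-complete and not prime.
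\end{theorem}

The third takes care of $\omega_1$.

\begin{theorem}\label{thm:succ}
Assume $V=L$. If $\kappa$ is an infinite successor cardinal, then every automorphism of $\Pw(\kappa)/I_\kappa$ is trivial.
\end{theorem}

With \cite{KSh}, it follows that in $L$, for regular uncountable $\kappa$, the algebra $\Pw(\kappa)/I_\kappa$ has a non-trivial automorphism exactly when $\kappa$ is inaccessible.

One can force $\mathrm{OCA}_{\mathrm T}+\mathrm{MA}_{\aleph_1}$ over $L$ by a ccc poset of size $\aleph_2$; see \cite{Tod89,Vel92}. The next corollary says that this standard model already witnesses \cite[Corollary 1.8]{PZ}, at all possible cardinals at once.

\begin{corollary}\label{cor:oca}
The equivalence in Theorem~\ref{thm:main} holds in every model of $\mathrm{OCA}_{\mathrm T}+\mathrm{MA}_{\aleph_1}$ that is an extension of $L$ by a ccc poset of size $\aleph_2$.
\end{corollary}

As in \cite{PZ,ShSt18}, the automorphism of Theorem~\ref{thm:exist} comes from a family of local maps that cohere modulo finite sets. Non-triviality is achieved by exchanging two points that a small family of sets does not separate, an idea used in \cite{KSh} and in the surgery of \cite{PZ}. In place of the iteration we use a hierarchy of hulls with Silver's finiteness property; see \cite[Chapter IX]{Devlin} and \cite{FK}. The exchange to be made at a cardinal $\alpha$ is found by a finite descent through this hierarchy, in the spirit of Todor\v{c}evi\'c's walks \cite{Tod07}. At each step of the descent the exchange is cancelled if it disturbs a set in the current hull. The main point is that any one stage of the hierarchy causes only finitely many cancellations.

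The paper is arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:prelim} collects general facts about triviality.
\item Section~\ref{sec:construction} defines the hulls and the local maps.
\item Section~\ref{sec:properties} establishes their properties and proves Theorem~\ref{thm:exist}.
\item Section~\ref{sec:rigidity} proves Theorems~\ref{thm:zfc} and~\ref{thm:succ}, and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:oca}.
\item Section~\ref{sec:remarks} shows that GCH cannot replace constructibility, and lists questions.
\end{enumerate}

\section{Preliminaries, notations}\label{sec:prelim}

``Almost all'' means all but finitely many, and $\eqs$ is equality of sets or functions modulo a finite set. Two partial functions \emph{agree} at a point if both are undefined there or both have the same value. We write $\Her(\theta)$ for the collection of sets of hereditary size less than $\theta$. Finite sets of ordinals are well-ordered by putting $p$ before $p'$ if $\max(p\mathbin\triangle p')\in p'$. Other notation follows \cite{Jech}.

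The first lemma is standard; part (a) is \cite[Lemma 2.3]{PZ}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g\neqs h$ have the same domain, then $g[B]\cap h[B]=\emptyset$ for some infinite subset $B$ of the domain.
\item If $k$ is a partial function from $\kappa$ to $\kappa$, then $\kappa$ can be partitioned into three sets so that $x$ and $k(x)$ lie in different pieces whenever $k(x)\ne x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take distinct points $x_n$ with $g(x_n)\ne h(x_n)$. Colour $n<m$ according to whether $g(x_n)=h(x_m)$, or else $h(x_n)=g(x_m)$, or neither. The first two colours have no homogeneous triple, so Ramsey's theorem gives $B$.

(b) A finite subgraph of the graph of $k$ has no more edges than vertices, so it has a vertex of degree at most $2$. Hence all finite subgraphs are $3$-colourable, and compactness applies.
\end{proof}

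Let $\Phi$ be an automorphism of $\Pw(\kappa)/\fin$. For $B\in T(\Phi)$ we let $f_B$ denote a function inducing $\Phi$ on $B$. It is finite-to-one, and by Lemma~\ref{lem:basic}(a) it is unique up to $\eqs$. In particular, $f_B\rest B'\eqs f_{B'}$ for $B'\subseteq B$. Also,
\begin{equation}\label{eq:member}
\text{if }\Phi([X])=[Y],\text{ then }\quad x\in X\iff f_B(x)\in Y\quad\text{for almost all }x\in B.
\end{equation}

\begin{lemma}\label{lem:glue}
If $h\colon X\to\kappa$ induces $\Phi$ on every countable subset of $X$, then it induces $\Phi$ on $X$.
\end{lemma}

\begin{proof}
Let $B\subseteq X$ and $\Phi([B])=[Y]$. If $h[B]\setminus Y$ is infinite, take a countable $B_0\subseteq B$ with $h[B_0]$ infinite and disjoint from $Y$. This contradicts $\Phi([B_0])\le[Y]$. If $Y\setminus h[B]$ is infinite, take a countably infinite $B_0\subseteq B$ with $\Phi([B_0])\le[Y\setminus h[B]]$. This contradicts $0\ne\Phi([B_0])=[h[B_0]]$.
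\end{proof}

The next lemma is a variant of a result of Larson and McKenney \cite[Section 3]{LM16}.

\begin{lemma}\label{lem:lift}
Let $\kappa$ be regular and uncountable. Suppose that $I_\kappa\subseteq T(\Phi)$ and that $\Phi$ maps $I_\kappa/\fin$ onto itself, so that it induces an automorphism $\Phi_\kappa$ of $\Pw(\kappa)/I_\kappa$. If $\Phi_\kappa$ is trivial on $X$, then so is $\Phi$.
\end{lemma}

\begin{proof}
Let $h$ induce $\Phi_\kappa$ on $X$, and suppose $X\notin T(\Phi)$. Then $h$ induces $\Phi$ on no tail of $X$. By Lemmas~\ref{lem:glue} and~\ref{lem:basic}(a), every tail of $X$ contains a countably infinite $B$ such that $\Phi([B])$ has a countable representative $Y$ disjoint from $h[B]$. For $\eta<\kappa$, both $h^{-1}[\eta]$ and the representatives of $\Phi^{-1}([\eta])$ are bounded. So by taking a late enough tail we can make $Y\cup h[B]$ disjoint from $\eta$.

Recursively choose such $B_\iota,Y_\iota$ for $\iota<\kappa$, with the sets $Y_\iota\cup h[B_\iota]$ pairwise disjoint. Let $B=\bigcup_\iota B_\iota$ and $\Phi([B])=[Y]$. Each $Y_\iota$ is infinite, almost contained in $Y$, and disjoint from $h[B]$. Hence $|Y\setminus h[B]|=\kappa$, contrary to the choice of $h$.
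\end{proof}

\section{The main construction}\label{sec:construction}

In this section and the next, $\kappa$ is inaccessible and not weakly compact, $\mu<\kappa$ is an infinite cardinal, $S\subseteq\mu$, and $V=L[S]$. Let $\Lambda$ be the set of cardinals $\alpha$ with $\mu<\alpha<\kappa$.

\subsection{The hulls}\label{sec:hulls}

We need a form of Silver machine. As we use some features of its coding, we give the construction in full.

Order the nonempty finite sequences of ordinals first by maximum, then by length, and then lexicographically. Let $\rk s$ be the rank of $s$, and let $s_v$ be the sequence of rank $v$. We have $\rk s\ge\max s$, with strict inequality if $s$ has length at least $2$. Enumerate the formulas built from the atomic formulas $x_i\in x_j$ by $\neg,\wedge,\exists$ as $\langle\varphi_n:n<\omega\rangle$, with subformulas coming first. Over a transitive set these formulas can express equality, by extensionality.

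Define sets $a_v$ by recursion, writing $D_v=\{a_\zeta:\zeta<v\}$. Put $a_v=v$ for $v<\mu$, and $a_\mu=S$. If $v>\mu$ and $s_v=\langle n,\xi_1,\dots,\xi_k\rangle$, where $k\ge1$, $n<\omega$ and the free variables of $\varphi_n$ are among $x_0,\dots,x_k$, put
\[
a_v=\{y\in D_v:(D_v,\in)\models\varphi_n[y,a_{\xi_1},\dots,a_{\xi_k}]\}.
\]
In all other cases $a_v=\emptyset$.

Since $a_v\subseteq D_v$, each $D_v$ is transitive. The class $\bigcup_vD_v$ is almost universal and satisfies $\Delta_0$-separation. Hence it is closed under the G\"odel operations and is an inner model \cite[Theorem 13.9]{Jech}. It contains $S$, so \emph{every set is some $a_v$}. Moreover,
\begin{equation}\label{eq:ordinals}
\text{if }y<\eps\in\Lambda,\text{ then }y=a_\zeta\text{ for some }\zeta<\eps.
\end{equation}
Indeed, if $y\subseteq D_v$, $v\ge\mu$, and $\varphi_n$ says that $x_0$ is an ordinal, then $y\in D_{\rk{\langle n,v\rangle}+1}$. By induction, $y\in D_v$ for some $v$ of size at most $|y|+\mu$.

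Write $\zeta\mathrel E\eta$ for $a_\zeta\in a_\eta$, and let $\Str_\beta=(\beta,E)$. The map $\zeta\mapsto a_\zeta$ from $\Str_\beta$ onto $(D_\beta,\in)$ preserves every $\varphi_n$. A \emph{query at level $\beta$} is a sequence $\langle n,\beta,\xi_0,\dots,\xi_k\rangle$ such that $n<\omega\le\beta$, each $\xi_i<\beta$, and all variables of $\varphi_n$, free or bound, are among $x_0,\dots,x_k$. For $j\le k$, its \emph{$j$-th witness} is the least $\zeta<\beta$, if any, with
\[
\Str_\beta\models\varphi_n[\xi_0,\dots,\xi_{j-1},\zeta,\xi_{j+1},\dots,\xi_k].
\]

\begin{definition}
\begin{enumerate}[label=(\roman*)]
\item The finite set $q_v\subseteq v$ consists of the entries of $s_v$ that are below $v$ and, if $s_v$ is a query, its witnesses.
\item If $s_v=\langle\xi,\beta\rangle$ with $\xi<\beta$, then $A_v$ is the set of ordinals in $a_\xi$. Otherwise $A_v=\emptyset$.
\item A set $Z\subseteq u$ is \emph{$u$-closed} if $q_v\subseteq Z$ for all $v\in Z$, and $\rk s\in Z$ for all sequences $s$ from $Z$ with $\rk s<u$. The least $u$-closed set containing $B\cap u$ is denoted $H_u(B)$.
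\end{enumerate}
\end{definition}

Note that every set of ordinals is some $A_v$.

\begin{lemma}\label{lem:hulls}
The hulls have the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $H_u$ has finite character and $|H_u(B)|\le|B|+\aleph_0$. As a function of $u$, $H_u(B)$ is increasing and continuous.
\item If $v\notin H_{v+1}(B)$, then $H_{v+1}(B)=H_v(B)$. Otherwise $H_{v+1}(B)=H_v(B\cup q_v)\cup\{v\}$.
\item Let $\eps\in\Lambda$, let $Z\supseteq\eps\cap u$ be $u$-closed, and let $\pi\colon\bar u\to Z$ be its increasing enumeration. Put $\pi(\bar u)=u$. Then for $v<\bar u$ and $B\subseteq w\le\bar u$,
\[
q_{\pi(v)}=\pi[q_v],\qquad A_{\pi(v)}\cap\eps=A_v\cap\eps,\qquad H_{\pi(w)}(\pi[B])=\pi[H_w(B)].
\]
\item For any sequence $\langle X_\gamma:\gamma<\kappa\rangle$ of subsets of $\kappa$ there are $u$ and a finite $p\subseteq u$ such that, whenever $\gamma<\alpha\in\Lambda$, we have $X_\gamma=A_v$ for some $v\in H_u(\alpha\cup p)$.
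\item For any $X\subseteq\kappa$ and any finite set $r$ of ordinals there are $v_0<v_1<\cdots$ and a finite $p$ with $r\subseteq p\subseteq v_0$ such that, for all $n<\omega$,
\[
A_{v_n}=X,\qquad H_{v_n}(p)=H_{v_n}(q_{v_n}),\qquad v_n\in H_{v_n+1}(p).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(H1) and (H2) follow from the definition. For (H2), note that $Z\cap v$ is $v$-closed whenever $Z$ is $(v+1)$-closed, and that a sequence containing $v$ has rank at least $v$.

(H3) If $u\le\eps$, then $\pi$ is the identity. So assume $\eps\subseteq Z$; then $\pi$ is the identity on $\eps$. The sequences $s_v$ with $v\in Z$ are exactly the sequences from $Z$ of rank below $u$, so they form an initial segment of the sequences from $Z$. Since $\pi$ maps the sequences from $\bar u$ isomorphically onto those from $Z$, we get
\begin{equation}\label{eq:seq}
s_{\pi(v)}=\pi(s_v)\qquad(v<\bar u).
\end{equation}
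Call $\beta<\bar u$ \emph{correct} if $\zeta\mathrel E\eta\iff\pi(\zeta)\mathrel E\pi(\eta)$ for all $\zeta,\eta<\beta$. Suppose that $\beta$ is correct and that some query $\langle n,\beta,\xi_0,\dots,\xi_k\rangle$ has rank $v<\bar u$. Then
\begin{equation}\label{eq:TV}
\Str_\beta\models\varphi_n[\vec\zeta\,]\iff\Str_{\pi(\beta)}\models\varphi_n[\pi(\vec\zeta\,)]\qquad\text{for all }\vec\zeta\in\beta^{k+1}.
\end{equation}
This is proved by induction on the subformulas of $\varphi_n$. At a subformula $\exists x_j\varphi_l$ we have $l<n$. So the query $\langle l,\pi(\beta),\pi(\vec\zeta\,)\rangle$ has rank below $\pi(v)$, and its witnesses lie in $Z$.

We next show by induction that every $\beta$ with $\rk{\langle\beta\rangle}<\bar u$ is correct. Only the case $\beta=\gamma+1$ with $\gamma\ge\eps$ needs an argument. All queries at level $\gamma$ have rank below $\bar u$, so $\pi\rest\gamma\colon\Str_\gamma\to\Str_{\pi(\gamma)}$ preserves every $\varphi_n$ by \eqref{eq:TV}. By \eqref{eq:seq} there are a formula $\psi$ and parameters $\vec\xi$ below $\gamma$ such that $\psi(\cdot,\vec\xi\,)$ defines $\{\zeta<\gamma:\zeta\mathrel E\gamma\}$ in $\Str_\gamma$, and $\psi(\cdot,\pi(\vec\xi\,))$ defines the corresponding set for $\pi(\gamma)$ in $\Str_{\pi(\gamma)}$. Thus the statements $\zeta\mathrel E\gamma$ for $\zeta<\gamma$ are preserved. For $\eta<\gamma$, we have $\gamma\mathrel E\eta$ if and only if
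\[
\Str_\gamma\models\exists x\,\bigl(x\mathrel E\eta\wedge\forall y\,(y\mathrel Ex\leftrightarrow\psi(y,\vec\xi\,))\bigr),
\]
and likewise at $\pi(\gamma)$. As $E$ is irreflexive, $\beta$ is correct.

In particular, $\max s_v$ is correct for every $v<\bar u$. If $s_v$ is a query, the witnesses of $s_{\pi(v)}$ lie in $Z$, so by \eqref{eq:TV} they are the images of the witnesses of $s_v$. This gives $q_{\pi(v)}=\pi[q_v]$. Suppose $s_v=\langle\xi,\beta\rangle$ with $\xi<\beta$, let $y<\eps$, and let $\zeta$ be least with $a_\zeta=y$. Then $\pi(\zeta)=\zeta$ by \eqref{eq:ordinals}, and
\[
y\in a_\xi\iff(\zeta<\xi\wedge\zeta\mathrel E\xi)\iff(\zeta<\pi(\xi)\wedge\zeta\mathrel E\pi(\xi))\iff y\in a_{\pi(\xi)}.
\]
This gives the second equation. Finally, by \eqref{eq:seq} and the first equation, $Y\subseteq w$ is $w$-closed if and only if $\pi[Y]$ is $\pi(w)$-closed. Since $H_{\pi(w)}(\pi[B])\subseteq Z$, the third equation follows.

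(H4) Let the given sequence be $a_\eta$, take $\beta>\eta,\kappa$, and put $p=\{\eta,\beta\}$. Let $u$ exceed the ranks of all sequences with maximum $\beta$. If $\gamma<\alpha$, then $\gamma=a_\zeta$ for some $\zeta<\alpha$. A query at level $\beta$ asking for the value of $a_\eta$ at $a_\zeta$ has a witness $\xi\in H_u(\alpha\cup p)$. Take $v=\rk{\langle\xi,\beta\rangle}$.

(H5) Let $X=a_\xi$, and let $v_{-1}$ be the rank of a sequence of length at least $2$ that lists $r\cup\{\xi\}$. Put $p=r\cup\{v_{-1}\}$ and $v_n=\rk{\langle\xi,v_{n-1}\rangle}$. Then $q_{v_n}=\{\xi,v_{n-1}\}$, and the required properties are immediate.
\end{proof}

\subsection{States}\label{sec:states}

Fix a $\kappa$-Aronszajn tree with underlying set $\kappa$. For $\delta<\kappa$ let $t_\delta$ be the set of predecessors of some node of height $\delta$, and put
\[
T_\alpha=\{t_\delta\cap\alpha:\alpha\le\delta<\kappa\}.
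\]
If $t\in T_\alpha$ and $\gamma<\alpha$, then $t\cap\gamma\in T_\gamma$. No $t\subseteq\kappa$ satisfies $t\cap\alpha\in T_\alpha$ for all $\alpha<\kappa$, since such a $t$ would be a chain meeting every level.

A \emph{state} is a pair $\sigma=(u,p)$, where $u$ is an ordinal, called its \emph{height}, and $p\subseteq u$ is finite. For $v<u$ we abbreviate $(v,p\cap v)$ to $(v,p)$. For $\alpha\in\Lambda$ put
\[
Z_\alpha(\sigma)=H_u(\alpha\cup p).
\]

\begin{definition}
By recursion on $v$, say that $v$ \emph{kills} $\alpha\in\Lambda$ if
\[
A_v\cap\alpha\in T_\alpha\qquad\text{or}\qquad\alpha=m(v).
\]
Here $m(v)$ is the least $\beta\in\Lambda$, if any, that is killed by no member of $Z_\beta(v,q_v)$. We call $\alpha\in\Lambda$ \emph{dead in $\sigma$} if some member of $Z_\alpha(\sigma)$ kills it, and \emph{alive in $\sigma$} otherwise.
\end{definition}

\begin{lemma}\label{lem:alive}
In each state, unboundedly many members of $\Lambda$ are alive; in particular $m(v)$ always exists. For each $\delta<\kappa$ there is a state $\sigma_\delta$ in which all members of $\Lambda\cap\delta$ are dead.
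\end{lemma}

\begin{proof}
Let $\sigma=(u,p)$ and let $\theta$ be large. Unboundedly many $\alpha\in\Lambda$ have the form $M\cap\kappa$, where $M\prec\Her(\theta)$ contains $\sigma$, $\langle T_\gamma:\gamma<\kappa\rangle$, $\langle(q_v,A_v):v<u\rangle$ and $m\rest u$. For such $M$ we have $Z_\alpha(\sigma)\subseteq M$. Let $v\in M\cap u$. Then $m(v)<\alpha$ if it exists. By elementarity $A_v\cap\gamma\notin T_\gamma$ for some $\gamma<\alpha$, so $A_v\cap\alpha\notin T_\alpha$. Hence $\alpha$ is alive in $\sigma$.

For the second assertion, take $v$ with $A_v=t_\delta$ and let $\sigma_\delta=(v+1,\{v\})$.
\end{proof}

Suppose $\alpha$ is dead in $\sigma=(u,p)$. By (H1) there is a unique $v<u$ such that $\alpha$ is alive in $(v,p)$ and dead in $(v+1,p)$. We call $v$ the \emph{critical stage} of $\alpha$ in $\sigma$. Let $p_\alpha$ be the least finite subset of $v$ with $H_v(\alpha\cup p_\alpha)=H_v(\alpha\cup p)$. The \emph{reduct} of $\sigma$ at $\alpha$ is the state
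\[
\sigma^\alpha=(v,\,p_\alpha\cup q_v).
\]

\begin{observation}\label{obs:reduct}
\begin{enumerate}[label=(\roman*)]
\item With this notation, for all $\beta\ge\alpha$ in $\Lambda$,
\[
Z_\beta(\sigma^\alpha)=H_v(\beta\cup p\cup q_v)\quad\text{and}\quad Z_\beta(v+1,p)=Z_\beta(\sigma^\alpha)\cup\{v\}.
\]
\item If $\alpha_0<\alpha_1<\cdots$ have the same critical stage in $\sigma$, then $\sigma^{\alpha_n}$ is eventually constant.
\end{enumerate}
\end{observation}

Indeed, $H_v(\beta\cup p_\alpha)=H_v(\beta\cup p)$ for all $\beta\ge\alpha$. Together with (H2) this gives (i). It also shows that the sequence $p_{\alpha_n}$ is non-increasing, which gives (ii).

\subsection{Moves and patterns}\label{sec:patterns}

A \emph{move at $\alpha\in\Lambda$} is a pair $(e,\gamma)$, where $\alpha<\gamma\in\Lambda$ and $e$ is a two-element subset of $[\alpha,\gamma)$. We say that it \emph{ends at $\gamma$}. A \emph{pattern} is a partial function $F$ on $\Lambda$ such that each $F(\alpha)=(e_\alpha,\gamma_\alpha)$ is a move at $\alpha$, and
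\begin{equation}\label{eq:chain}
\text{there is no sequence }\alpha_0<\alpha_1<\cdots\text{ in }\dom F\text{ with }\alpha_{n+1}<\gamma_{\alpha_n}\text{ for all }n.
\end{equation}
It follows that for every $\delta<\kappa$,
\begin{equation}\label{eq:cross}
\text{only finitely many }\alpha\in\dom F\text{ satisfy }\alpha<\delta\le\gamma_\alpha.
\end{equation}
In particular, each $x<\kappa$ belongs to only finitely many $e_\alpha$.

Let $g_F$ be the result of applying the transpositions $e_\alpha$ in increasing order of $\alpha$. Precisely, the \emph{path} of $x$ starts at $x_0=x$. Given $x_n$, let $\alpha_n$ be the least index above $\alpha_0,\dots,\alpha_{n-1}$ with $x_n\in e_{\alpha_n}$, and let $x_{n+1}$ be the other element of $e_{\alpha_n}$. Since $\alpha_{n+1}\le x_{n+1}<\gamma_{\alpha_n}$, the path is finite by \eqref{eq:chain}. Its last point is $g_F(x)$. The same procedure with decreasing indices gives the inverse of $g_F$. So $g_F$ is a permutation of $\kappa$, and each move is used by exactly two paths.

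\begin{lemma}\label{lem:pattern}
Let $F,F'$ be patterns that agree at almost all $\alpha<\delta$. Then $g_F[\delta]\eqs\delta$ and $g_F\rest\delta\eqs g_{F'}\rest\delta$. Consequently, for all $X\subseteq\kappa$,
\[
g_F[X]\cap\delta\eqs g_F[X\cap\delta]\eqs g_{F'}[X]\cap\delta.
\]
\end{lemma}

\begin{proof}
A path with points on both sides of $\delta$ uses one of the moves in \eqref{eq:cross}, so there are finitely many such paths. If the $F$-path and the $F'$-path of $x$ stay below $\delta$ and use no index at which the patterns disagree, then they coincide. This excludes only finitely many $x<\delta$.
\end{proof}

\subsection{The recursive construction}\label{sec:recursion}

We define a pattern $F_\sigma$ for each state $\sigma$, by recursion on the height, and write $g_\sigma$ for $g_{F_\sigma}$. The next definition makes sense once the patterns of height at most $w$ are known.

\begin{definition}\label{def:respect}
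Let $\tau=(w,r)$ be a state and $\alpha\in\Lambda$. A state $(w',r')$ is \emph{visible} from $(\alpha,\tau)$ if $w'\in Z_\alpha(\tau)\cup\{w\}$ and $r'\subseteq Z_\alpha(\tau)$. A move $(e,\gamma)$ at $\alpha$ \emph{respects} $\tau$ if
\begin{enumerate}[label=(R\arabic*)]
\item $\alpha$ and $\gamma$ are alive in $\tau$;
\item for every $\rho$ visible from $(\alpha,\tau)$ and every $\xi\in Z_\alpha(\tau)$, the set $g_\rho[e]$ is contained in $A_\xi$ or disjoint from it.
\end{enumerate}
\end{definition}

Let $\sigma=(u,p)$. If $\alpha$ is alive in $\sigma$, then $F_\sigma(\alpha)$ is undefined. Suppose that $\alpha$ is dead in $\sigma$, with critical stage $v$.
\begin{enumerate}[label=(F\arabic*)]
\item If $\alpha=m(v)$, let $\gamma$ be the least member of $\Lambda$ above $\alpha$ that is alive in $\sigma^\alpha$. Put $F_\sigma(\alpha)=(e,\gamma)$, where $e$ is the least two-element subset of $A_v\cap[\alpha,\gamma)$ such that $(e,\gamma)$ respects $(v,p)$.
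\item If $\alpha\ne m(v)$, put $F_\sigma(\alpha)=F_{\sigma^\alpha}(\alpha)$, provided that this is defined and respects $(v,p)$.
\end{enumerate}
If the relevant clause supplies no move, $F_\sigma(\alpha)$ is undefined. The following lemma allows the recursion to continue.

\begin{lemma}\label{lem:ispattern}
If $F_\sigma(\alpha)=(e,\gamma)$ and $v$ is the critical stage of $\alpha$, then all members of $\Lambda\cap[\alpha,\gamma)$ are dead in $(v+1,p)$, and hence in $\sigma$. Moreover, $F_\sigma$ is a pattern.
\end{lemma}

\begin{proof}
We use induction on $u$. The members of $\Lambda\cap(\alpha,\gamma)$ are dead in $\sigma^\alpha$, by the choice of $\gamma$ in (F1) and by induction in (F2). The first assertion now follows from Observation~\ref{obs:reduct}(i).

Suppose $\alpha_0<\alpha_1<\cdots$ violates \eqref{eq:chain}. By the first assertion the critical stages of the $\alpha_n$ are non-increasing, so they are eventually equal to some $v$. For large $n$, the reduct $\sigma^{\alpha_n}$ is a fixed state $\sigma'$ and $\alpha_n\ne m(v)$. By (F2), a tail of the sequence violates \eqref{eq:chain} for $F_{\sigma'}$, contrary to the induction hypothesis.
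\end{proof}

\begin{observation}\label{obs:F}
The definitions and Lemma~\ref{lem:ispattern} give the following, for $\sigma=(u,p)$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ has critical stage $v$, then $F_\sigma(\alpha)$ depends only on $\alpha$, $v$ and $Z_\alpha(v,p)$. If it is defined, it respects $(v,p)$.
\item If $u'<u$ and $\alpha$ is dead in $(u',p)$, then $F_\sigma$ and $F_{(u',p)}$ agree at $\alpha$.
\item If $\beta$ is alive in $\sigma$, then every move of $F_\sigma$ at an index below $\beta$ ends at or before $\beta$.
\item If $\tau$ has height $w$ and $Z_\alpha(\tau)\cup\{w\}\subseteq Z_\alpha(\sigma)$, then every move at $\alpha$ that respects $\sigma$ also respects $\tau$.
\item Both $\tau$ and $(0,\emptyset)$ are visible from $(\alpha,\tau)$, and $g_{(0,\emptyset)}$ is the identity.
\end{enumerate}
\end{observation}

\section{Main properties of the construction}\label{sec:properties}

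Fix states $\sigma_\delta$ as in Lemma~\ref{lem:alive}, and write $g_\delta$ for $g_{\sigma_\delta}$.

\begin{lemma}\label{lem:main}
Let $\sigma$ and $\tau$ be states.
\begin{enumerate}[label=\textup{\arabic*)}]
\item For almost all $\alpha\in\dom F_\sigma$ that are alive in $\tau$, the move $F_\sigma(\alpha)$ respects $\tau$.
\item $F_\sigma$ and $F_\tau$ agree at almost all $\alpha$ that are dead in both states.
\item There is an automorphism $\Phi$ of $\Pw(\kappa)/\fin$ such that $\Phi([X])=[Y]$ if and only if
\begin{equation}\label{eq:thread}
Y\cap\delta\eqs g_\delta[X]\cap\delta\qquad\text{for all }\delta<\kappa.
\end{equation}
On each $\beta<\kappa$ it is induced by $g_\beta\rest\beta$, and also by a permutation of $\beta$.
\item $\Phi$ is trivial on no $X\in[\kappa]^\kappa$.
\end{enumerate}
\end{lemma}

We prove the four items in \S\S\ref{sec:respect}--\ref{sec:nontrivial}, after some preparation.

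\subsection{Collapsing and comparing states}\label{sec:collapse}

For $\eps\in\Lambda$, call $\sigma=(u,p)$ \emph{$\eps$-sound} if $Z_\eps(\sigma)=u$. For arbitrary $\sigma$, let $\pi\colon\bar u\to Z_\eps(\sigma)$ be the increasing enumeration, with $\pi(\bar u)=u$. The \emph{$\eps$-collapse} of $\sigma$ is $\bar\sigma=(\bar u,\pi^{-1}[p])$. It is $\eps$-sound by (H3), and $\bar u\le u$.

\begin{lemma}[Collapsing]\label{lem:collapse}
Let $\alpha\in\Lambda\cap\eps$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha$ is alive in $\bar\sigma$ if and only if it is alive in $\sigma$.
\item A move at $\alpha$ that ends below $\eps$ equals $F_{\bar\sigma}(\alpha)$ if and only if it equals $F_\sigma(\alpha)$.
\item A move at $\alpha$ that ends below $\eps$ respects $\bar\sigma$ if and only if it respects $\sigma$.
\end{enumerate}
In particular, by \eqref{eq:cross}, $F_{\bar\sigma}$ and $F_\sigma$ agree at almost all $\alpha<\eps$.
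\end{lemma}

\begin{proof}
For a state $\rho=(w,r)$ with $w\le\bar u$, put $\pi\rho=(\pi(w),\pi[r])$. We prove (a)--(c) for all pairs $\rho,\pi\rho$ in place of $\bar\sigma,\sigma$, and for all $\alpha\in\Lambda\cap\eps$. By (H3),
\begin{equation}\label{eq:Zpi}
Z_\alpha(\pi\rho)=\pi[Z_\alpha(\rho)].
\end{equation}

We first check by induction on $v<\bar u$ that $v$ and $\pi(v)$ kill the same members of $\Lambda\cap\eps$. By \eqref{eq:Zpi} and the induction hypothesis, the same members of $\Lambda\cap\eps$ are alive in $(v,q_v)$ and in $(\pi(v),q_{\pi(v)})$. Hence
\begin{equation}\label{eq:mpi}
\alpha=m(v)\iff\alpha=m(\pi(v)).
\end{equation}
Also $A_v\cap\alpha=A_{\pi(v)}\cap\alpha$. This completes the induction, and (a) follows.

We prove (b) and (c) together by induction on $w$. For (b), we may assume that $\alpha$ is dead in both states. Its critical stage in $\pi\rho$ belongs to $Z_\alpha(\pi\rho)$, so it is $\pi(v)$ for some $v<w$. Then $\alpha$ is alive in $(\pi(v),\pi[r])$ and dead in $(\pi(v+1),\pi[r])$. By (a), $v$ is its critical stage in $\rho$.

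The finite sets considered in the definitions of the two reducts are subsets of $Z_\alpha(v,r)$ and of its $\pi$-image, respectively. Since $\pi$ preserves hulls and the order of finite sets, $(\pi\rho)^\alpha=\pi(\rho^\alpha)$. By \eqref{eq:mpi}, the same one of (F1) and (F2) applies on both sides. In case (F1), assertion (b) follows from (a), the equality $A_v\cap\eps=A_{\pi(v)}\cap\eps$, and (c) at height $v$. In case (F2), it follows from (b) and (c) at height $v$.

For (c), let the move be $(e,\gamma)$. By (a), (R1) holds on both sides or on neither; assume that it holds. By \eqref{eq:Zpi}, the states visible from $(\alpha,\pi\rho)$ are the $\pi\rho'$ with $\rho'$ visible from $(\alpha,\rho)$. For each such $\rho'$, the cardinal $\gamma$ is alive in $\rho'$ and in $\pi\rho'$. So all their moves at indices below $\gamma$ end at or before $\gamma$. By (b), which is now known at heights up to $w$, these moves are the same for the two states. Thus $g_{\rho'}[e]=g_{\pi\rho'}[e]\subseteq\gamma$. Since $A_\xi\cap\gamma=A_{\pi(\xi)}\cap\gamma$ for all $\xi<\bar u$, (R2) holds on both sides or on neither.
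\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\alpha_0<\alpha_1<\cdots$ be in $\Lambda$, with supremum $\eps$. Let $\sigma=(u,p)$ and $\tau=(w,r)$ be $\eps$-sound, with $w\le u$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z_{\alpha_n}(\tau)\subseteq Z_{\alpha_n}(\sigma)$ for all large $n$.
\item If $u$ is a limit and $w<u$, there is $u'<u$ such that $Z_{\alpha_n}(\tau)\cup\{w\}\subseteq Z_{\alpha_n}(u',p)$ for all large $n$.
\item If $u$ is a limit and $w=u$, there is $u'<u$ such that, for all large $n$, we have $Z_{\alpha_n}(v,p)=Z_{\alpha_n}(v,r)$ for every $v\in[u',u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By soundness and (H1), each finite subset of $u$ is contained in $H_u(\alpha_n\cup p)$ for all large $n$. If $u$ is a limit, it is contained in $H_{u'}(\alpha_n\cup p)$ for some fixed $u'<u$ and all large $n$. Apply this to $r$ for (a), and to $r\cup\{w\}$ for (b). For (c), apply it to $r$, and then to $p$ with the two states interchanged.
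\end{proof}

\subsection{Finitely many cancellations: item 1)}\label{sec:respect}

\begin{proof}[Proof of \textup{1)}]
Take a counterexample $\sigma=(u,p)$, $\tau=(w,r)$ with $u$ least. Let $\alpha_0<\alpha_1<\cdots$ be members of $\dom F_\sigma$ that are alive in $\tau$ and whose moves do not respect $\tau$. Put $\eps=\sup_n\alpha_n\in\Lambda$. Almost all of these moves end below $\eps$, by \eqref{eq:cross}. By Lemma~\ref{lem:collapse} we may drop finitely many terms and replace both states by their $\eps$-collapses. So assume that both are $\eps$-sound.

Each $\alpha_n$ is dead in $\sigma$ and alive in $\tau$, so $w<u$ by Lemma~\ref{lem:compare}(a). Let $v_n$ be the critical stage of $\alpha_n$ in $\sigma$. By the minimality of $u$ and Observation~\ref{obs:F}(ii), for each $u'<u$ we have $v_n\ge u'$ for almost all $n$.

If $u$ is a limit, Lemma~\ref{lem:compare}(b) gives $Z_{\alpha_n}(\tau)\cup\{w\}\subseteq Z_{\alpha_n}(v_n,p)$ for large $n$. The move $F_\sigma(\alpha_n)$ respects $(v_n,p)$, so it respects $\tau$ by Observation~\ref{obs:F}(iv). This is a contradiction.

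If $u=v+1$, then for large $n$ we have $v_n=v$ and $\alpha_n\ne m(v)$, and $\sigma^{\alpha_n}$ is a fixed state $\sigma'$ of height $v$. By (F2), $F_\sigma(\alpha_n)=F_{\sigma'}(\alpha_n)$. So $\sigma',\tau$ is a counterexample, contrary to the minimality of $u$.
\end{proof}

\subsection{Coherence: item 2)}\label{sec:coherence}

\begin{proof}[Proof of \textup{2)}]
Take a counterexample $\sigma=(u,p)$, $\tau=(w,r)$ for which $(\max\{u,w\},\min\{u,w\})$ is lexicographically least. Let $\alpha_0<\alpha_1<\cdots$ be dead in both states, with $F_\sigma$ and $F_\tau$ disagreeing at each $\alpha_n$. Put $\eps=\sup_n\alpha_n$. By Lemma~\ref{lem:collapse} we may again assume that both states are $\eps$-sound, and by symmetry that $w\le u$. By minimality and Observation~\ref{obs:F}(ii),
\begin{equation}\label{eq:late}
\text{for each }u'<u,\text{ almost all }\alpha_n\text{ are alive in }(u',p).
\end{equation}

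\emph{Limit $u$.} If $w<u$, Lemma~\ref{lem:compare}(b) contradicts \eqref{eq:late}. If $w=u$, then by Lemma~\ref{lem:compare}(c) and \eqref{eq:late}, for large $n$ the cardinal $\alpha_n$ has the same critical stage in the two states, and the same hull at that stage. By Observation~\ref{obs:F}(i) the patterns agree at $\alpha_n$, a contradiction.

\emph{Successor $u=v+1$.} For large $n$, the critical stage of $\alpha_n$ in $\sigma$ is $v$, we have $\alpha_n\ne m(v)$, and $\sigma^{\alpha_n}$ is a fixed state $\sigma'$ of height $v$. Apply item 1) to $\sigma'$ and $(v,p)$. It shows that (F2) cancels only finitely many of the moves $F_{\sigma'}(\alpha_n)$. Hence $F_\sigma$ and $F_{\sigma'}$ agree at almost all $\alpha_n$.

By minimality, $\sigma',\tau$ is not a counterexample. So almost all $\alpha_n$ are alive in $\sigma'$, and therefore $F_\sigma(\alpha_n)$ is undefined for almost all $n$. By Observation~\ref{obs:reduct}(i), $\sigma'$ is $\eps$-sound. As the $\alpha_n$ are dead in $\tau$, Lemma~\ref{lem:compare}(a) rules out $w\le v$. Thus $w=u$, and the same argument with the states interchanged shows that $F_\tau(\alpha_n)$ is undefined for almost all $n$. So the patterns agree at almost all $\alpha_n$, a contradiction.
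\end{proof}

\subsection{The automorphism: item 3)}\label{sec:auto}

\begin{lemma}\label{lem:thread}
Let $\tau=(w,r)$ be a state, let $\xi\in r$ with $A_\xi\subseteq\kappa$, and let $X$ be either $A_\xi$ or $g_\tau^{-1}[A_\xi]$. Then \eqref{eq:thread} holds for $X$ and $Y=g_\tau[X]$.
\end{lemma}

\begin{proof}
Fix $\delta<\kappa$. Let $F^0$ be the part of $F_{\sigma_\delta}\rest\delta$ consisting of the moves that respect $\tau$. Let $F^1$ be the part of $F_{\sigma_\delta}\rest\delta$ that is shared with $F_\tau$. The indices of $F^0$ are alive in $\tau$, and those of $F^1$ are dead in $\tau$. By items 1) and 2), at almost all $\alpha<\delta$ the pattern $F=F^0\cup F^1$ agrees with $F_{\sigma_\delta}$, and $F^1$ agrees with $F_\tau$.

If $\alpha\in\dom F^1$, $\alpha'\in\dom F^0$ and $\alpha<\alpha'$, then $e_\alpha\subseteq\alpha'$ by Observation~\ref{obs:F}(iii), so $e_\alpha\cap e_{\alpha'}=\emptyset$. Thus, among the moves of $F$ involving any given point, those of $F^0$ come first. It follows that $g_F=g_{F^1}\circ g_{F^0}$.

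By (R2), with $\rho=(0,\emptyset)$ or $\rho=\tau$ according to the choice of $X$, each transposition of $F^0$ preserves $X$. Hence $g_{F^0}[X]=X$, and Lemma~\ref{lem:pattern} gives
\[
g_\delta[X]\cap\delta\eqs g_F[X]\cap\delta=g_{F^1}[X]\cap\delta\eqs g_\tau[X]\cap\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{3)}]
Every subset of $\kappa$ is some $A_\xi$. By Lemma~\ref{lem:thread}, for every $X$ there is a $Y$ satisfying \eqref{eq:thread}, and for every $Y$ there is such an $X$. Since $\cf(\kappa)>\omega$, a subset of $\kappa$ that has finite intersection with every $\delta<\kappa$ is finite. So $[X]$ determines $[Y]$, and $\Phi$ is a well-defined surjection. It is a homomorphism because each $g_\delta$ is a permutation. If $X$ is infinite, then some $X\cap\delta$ is infinite, and so is $Y\cap\delta\eqs g_\delta[X\cap\delta]$. Hence $\Phi$ is injective.

By item 2), $F_{\sigma_\beta}$ and $F_{\sigma_\delta}$ agree at almost all $\alpha<\min\{\beta,\delta\}$. So for $X\subseteq\beta$, Lemma~\ref{lem:pattern} shows that $Y=g_\beta[X]$ satisfies \eqref{eq:thread}. Thus $g_\beta\rest\beta$ induces $\Phi$ on $\beta$. Finally, the moves of $F_{\sigma_\beta}$ that end at or before $\beta$ define a permutation of $\beta$. By \eqref{eq:cross} and Lemma~\ref{lem:pattern}, it is almost equal to $g_\beta\rest\beta$.
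\end{proof}

\subsection{Non-triviality: item 4)}\label{sec:nontrivial}

\begin{proof}[Proof of \textup{4)}]
Suppose that $h$ induces $\Phi$ on $X\in[\kappa]^\kappa$. Then
\begin{equation}\label{eq:h}
h\rest(X\cap\delta)\eqs g_\delta\rest(X\cap\delta)\qquad(\delta<\kappa).
\end{equation}
As $\kappa$ is inaccessible, the set
\[
C=\{\beta<\kappa:|X\cap[\alpha,\beta)|>2^{|\alpha|}\text{ for all }\alpha<\beta\}
\]
is a club. Apply (H4) to the sets $X_\gamma=t_{\min(C\setminus(\gamma+1))}$, and call the resulting state $\tau=(w,r)$. If $\beta\in\Lambda\setminus C$, there is $\gamma<\beta$ with $C\cap(\gamma,\beta]=\emptyset$. Then $X_\gamma\cap\beta\in T_\beta$, so $\beta$ is dead in $\tau$. Thus every cardinal alive in $\tau$ belongs to $C$.

Apply Lemma~\ref{lem:basic}(b) to $k=g_\tau^{-1}\circ h$, and write the three pieces as $A_{\xi_0},A_{\xi_1},A_{\xi_2}$. Apply (H5) to $X$ and $r\cup\{w,\xi_0,\xi_1,\xi_2\}$ to obtain $p$ and $v_0<v_1<\cdots$. Put
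\[
\tau_n=(v_n,p),\qquad\sigma=(\sup\nolimits_nv_n,\,p),\qquad\alpha_n=m(v_n).
\]
Since $H_{v_n}(p)=H_{v_n}(q_{v_n})$, the cardinal $\alpha_n$ is the least one alive in $\tau_n$. Since $v_n\in H_{v_n+1}(p)$, it is dead in $(v_n+1,p)$. So the $\alpha_n$ are strictly increasing, the critical stage of $\alpha_n$ in $\sigma$ is $v_n$, and (F1) applies at $\alpha_n$.

Let $\beta_n$ and $\gamma_n$ be the least cardinals above $\alpha_n$ that are alive in $\tau$ and in $\tau_n$, respectively. A cardinal alive in $\tau_n$ is alive in $\tau$, so $\alpha_n<\beta_n\le\gamma_n\le\alpha_{n+1}$. By Observation~\ref{obs:reduct}(i), $Z_\beta(\sigma^{\alpha_n})=Z_\beta(\tau_n)$ for $\beta\ge\alpha_n$, so $\gamma_n$ is the endpoint prescribed by (F1).

Clause (R2) for $\alpha_n$ and $\tau_n$ involves at most $\alpha_n$ pairs $(\rho,\xi)$. Since $\beta_n\in C$, some two points of $X\cap[\alpha_n,\beta_n)$ are separated by none of the corresponding sets $g_\rho^{-1}[A_\xi]$. Hence $F_\sigma(\alpha_n)$ is defined. As pairs are ordered first by their maxima, it has the form
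\[
F_\sigma(\alpha_n)=(\{i_n,j_n\},\gamma_n),\qquad i_n,j_n\in X\cap[\alpha_n,\beta_n).
\]
By (R2), the distinct points $i_n,j_n$ lie in the same piece $A_{\xi_l}$. Therefore $k(i_n)\ne j_n$, that is,
\begin{equation}\label{eq:differ}
h(i_n)\ne g_\tau(j_n).
\end{equation}

We claim that $g_\sigma(i_n)=g_\tau(j_n)$ for large $n$. All members of $\Lambda\cap\alpha_n$ are dead in $\tau_n$, and $\alpha_n$ is alive in $\tau_n$. By Observation~\ref{obs:F}(ii),(iii), the moves of $F_\sigma$ at indices below $\alpha_n$ end at or before $\alpha_n$. So the $F_\sigma$-path of $i_n$ begins with the step to $j_n$, at the index $\alpha_n$. Both $\alpha_n$ and $\beta_n$ are alive in $\tau$, so the $F_\tau$-path of $j_n$ stays in $[\alpha_n,\beta_n)$ and uses only indices in $(\alpha_n,\beta_n)$. All members of $\Lambda\cap(\alpha_n,\beta_n)$ are dead in $\tau$ and in $\sigma$. By item 2), for large $n$ the two patterns agree on this whole interval. The rest of the $F_\sigma$-path of $i_n$ is then the $F_\tau$-path of $j_n$, which proves the claim.

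Let $\eps=\sup_n\alpha_n$. All members of $\Lambda\cap\eps$ are dead in $\sigma$, so $g_\sigma\rest\eps\eqs g_\eps\rest\eps$ by item 2) and Lemma~\ref{lem:pattern}. With \eqref{eq:differ} and the claim, this gives $h(i_n)\ne g_\eps(i_n)$ for all large $n$, contradicting \eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\Phi$ be given by Lemma~\ref{lem:main}. Part (a) is contained in item 3). It implies that $\Phi$ preserves the cardinality of bounded infinite sets. If $X$ is unbounded and $\Phi([X])=[Y]$, then $Y\cap\delta\eqs g_\delta[X\cap\delta]$ for all $\delta$, so $|Y|=\kappa$. Thus $\Phi$ maps $I_\lambda/\fin$ onto itself for every infinite $\lambda\le\kappa$, and it induces an automorphism $\Phi_\lambda$.

If $\Phi_\lambda$ were trivial on some $X\in[\kappa]^\kappa$, then so would be $\Phi_\kappa$, and hence $\Phi$ by Lemma~\ref{lem:lift}. This contradicts item 4).
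\end{proof}

\section{The remaining cardinals}\label{sec:rigidity}

We now drop the assumptions of Section~\ref{sec:construction}.

\subsection{Cardinals above \texorpdfstring{$\omega_1$}{omega 1}}

Let $\Phi$ be an automorphism of $\Pw(\kappa)/\fin$ that is trivial on all sets of size at most $\aleph_1$. Say that $R\subseteq\kappa\times\kappa$ \emph{holds on} $W\subseteq\kappa$ if, for each countable $B\subseteq W$, we have $(x,f_B(x))\in R$ for almost all $x\in B$.

\begin{lemma}\label{lem:relations}
Let $\nu$ be an infinite cardinal, and suppose that $R_i$ holds on $\kappa$ for each $i<\nu$. Then $\bigcap_{i<\nu}R_i$ holds on $\kappa\setminus N$ for some $N$ of size at most $\nu$.
\end{lemma}

\begin{proof}
We use induction on $\nu$. Put $R^j=\bigcap_{i<j}R_i$ for $j\le\nu$. For $j<\nu$, the relation $R^j$ holds outside a set $N_j$ of size at most $\nu$. This is clear for finite $j$ and is the induction hypothesis otherwise. Let $N'=\bigcup_{j<\nu}N_j$.

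Suppose that no countable enlargement of $N'$ works. Then there are disjoint countable sets $B_\iota\subseteq\kappa\setminus N'$, for $\iota<\omega_1$, each containing infinitely many $x$ with $(x,f_{B_\iota}(x))\notin R^\nu$. Let $B$ be their union. Since $f_B\rest B_\iota\eqs f_{B_\iota}$, the set $\{x\in B:(x,f_B(x))\notin R^\nu\}$ is uncountable. But it is the union of the increasing chain of sets $\{x\in B:(x,f_B(x))\notin R^j\}$, $j<\nu$. Each of these is finite, because $R^j$ holds on $B$. The union of a chain of finite sets is countable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Let $\nu<\kappa$ be infinite, and let $X$ be the union of disjoint sets $X_i\in T(\Phi)$, $i<\nu$. The relations
\[
R_i=\{(x,y):x\notin X_i\text{ or }y=f_{X_i}(x)\}
\]
hold on $\kappa$. By Lemmas~\ref{lem:relations} and~\ref{lem:glue}, $\bigcup_if_{X_i}$ induces $\Phi$ on $X\setminus N$ for some $N$ of size at most $\nu$. As $N\in T(\Phi)$, we get $X\in T(\Phi)$. So $T(\Phi)$ is $\kappa$-complete, and in particular $\kappa$ is regular.

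Suppose $\kappa\le2^\nu$ for some $\nu<\kappa$. Following \cite{LM16}, take sets $Y_i$, $i<\nu$, that separate the points of $\kappa$, and let $\Phi([X_i])=[Y_i]$. By \eqref{eq:member}, the relations $\{(x,y):x\in X_i\leftrightarrow y\in Y_i\}$ hold on $\kappa$. Their intersection is a partial function. By Lemmas~\ref{lem:relations} and~\ref{lem:glue}, any total extension of it induces $\Phi$ outside a set of size at most $\nu$. Then $\Phi$ is trivial, a contradiction. So $\kappa$ is inaccessible.

Suppose that $\kappa$ is weakly compact. The pairs $(\gamma,f_\delta\cap(\gamma\times\gamma))$, for $\gamma\le\delta<\kappa$, form a $\kappa$-tree under restriction. A cofinal branch gives a partial function $h$ such that each $h\cap(\gamma\times\gamma)$ equals $f_\delta\cap(\gamma\times\gamma)$ for some $\delta\ge\gamma$. Given $\beta<\kappa$, take $\gamma\ge\beta$ with $f_\beta[\beta]\subseteq\gamma$. Since $f_\delta\rest\beta\eqs f_\beta$, we get $h\rest\beta\eqs f_\beta$. By Lemma~\ref{lem:glue}, $\Phi$ is trivial, a contradiction.

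Finally, if $T(\Phi)$ were prime, its dual would be a nonprincipal $\kappa$-complete ultrafilter. Then $\kappa$ would be measurable, and hence weakly compact.
\end{proof}

\subsection{Successor cardinals in \texorpdfstring{$L$}{L}}

An automorphism of $\Pw(\kappa)/I_\kappa$ acts on the reduced power of $\Her(\kappa)$ when $\kappa$ is a successor. We shall find a fixed point of this action from which all definable subsets of $\kappa$ can be recovered. For functions $F_1,\dots,F_n\colon\kappa\to\Her(\kappa)$ and a formula $\varphi$, write
\[
\|\varphi(F_1,\dots,F_n)\|=\bigl[\{y<\kappa:\Her(\kappa)\models\varphi(F_1(y),\dots,F_n(y))\}\bigr]_{I_\kappa}.
\]

\begin{lemma}\label{lem:los}
Let $\kappa=\nu^+$ with $\nu$ infinite, and let $\Theta$ be an automorphism of $\Pw(\kappa)/I_\kappa$. There is a permutation $F\mapsto F^\Theta$ of the functions $\kappa\to\Her(\kappa)$, taken modulo $I_\kappa$, such that for every first-order formula $\varphi$,
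\[
\Theta\bigl(\|\varphi(F_1,\dots,F_n)\|\bigr)=\|\varphi(F_1^\Theta,\dots,F_n^\Theta)\|.
\]
\end{lemma}

\begin{proof}
First consider functions $a\colon\kappa\to\Pw(\nu\times\nu)$. Choose $a'\colon\kappa\to\Pw(\nu\times\nu)$ so that
\[
[\{y:s\in a'(y)\}]=\Theta([\{y:s\in a(y)\}])\qquad(s\in\nu\times\nu).
\]
Since $I_\kappa$ is closed under unions of $\nu$ sets, $a\mapsto a'$ is a well-defined bijection modulo $I_\kappa$.

This bijection satisfies the desired identity for all formulas of the two-sorted structure $(\nu,\Pw(\nu\times\nu))$, with constants for the elements of $\nu$. We check this by induction. Atomic formulas and connectives are immediate. A quantifier over $\nu$ corresponds to a union of $\nu$ sets, which is a supremum in $\Pw(\kappa)/I_\kappa$ and so is preserved by $\Theta$. For a quantifier over $\Pw(\nu\times\nu)$, choosing witnesses pointwise shows that the value of $\exists R\,\varphi(R,\vec a)$ is the largest of the values of $\varphi(b,\vec a)$, as $b$ ranges over all functions. This is preserved because $b\mapsto b'$ is onto.

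Let a well-founded relation on $\nu$ code the value of its collapsing function at $0$. The coded sets are exactly the members of $\Her(\kappa)$. Being a code is definable in the two-sorted structure. So are equality and membership between coded sets, by means of bisimulations. Given $F$, choose codes $a(y)$ for the sets $F(y)$. Then $a'(y)$ is a code for all but boundedly many $y$, and we let $F^\Theta(y)$ be the set it codes. The previous paragraph shows that this is well defined and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:succ}]
Let $\kappa=\nu^+$, and suppose that $\Theta$ is the $<_L$-least non-trivial automorphism of $\Pw(\kappa)/I_\kappa$. Put $\theta=\kappa^{+++}$. Then $\nu$, $\kappa$, $\Theta$ and the action of Lemma~\ref{lem:los} are definable in $L_\theta$ without parameters. The action restricts to an automorphism of ${}^\kappa\kappa/I_\kappa$, ordered by eventual domination.

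Let $\mathcal F$ be the set of functions $\kappa\to\kappa$ that are definable in $L_\theta$ from parameters in $\nu$, and put
\[
d(y)=\sup\{F(y):F\in\mathcal F\}\qquad(y<\kappa).
\]
Since $|\mathcal F|=\nu$, the function $d$ maps $\kappa$ to $\kappa$ and is the least upper bound of $\mathcal F$ modulo $I_\kappa$. By taking $<_L$-least representatives we see that the action and its inverse both preserve the set of classes of members of $\mathcal F$. Therefore
\begin{equation}\label{eq:fixed}
d^\Theta=d\quad\text{modulo }I_\kappa.
\end{equation}
Let $h\in\mathcal F$ represent $\mathrm{id}^\Theta$.

For $y<\kappa$, let $M_y\prec L_\theta$ consist of the elements definable from parameters in $\nu\cup\{y\}$. Then $M_y\cap\kappa=\{F(y):F\in\mathcal F\}$. Since $\nu+1\subseteq M_y$, this set is a limit ordinal, so it equals $d(y)$. In particular, $\nu$, $y$ and $h(y)$ are below $d(y)$.

By condensation, $M_y$ collapses to some $L_\beta$ with $d(y)<\beta<\kappa$, and $\kappa$ collapses to $d(y)$. Each element of $L_\beta$ is definable in $L_\beta$ from parameters in $\nu\cup\{y\}$. So any $L_{\beta'}\models\mathrm{ZF}^-$ with $\beta'>\beta$ contains a map from $\nu$ onto $d(y)$. It follows that
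\begin{equation}\label{eq:beta}
\beta\text{ is the largest ordinal above }d(y)\text{ with }L_\beta\models\mathrm{ZF}^-+\text{``$d(y)$ is a cardinal''}.
\end{equation}
Thus $\beta$ is definable in $\Her(\kappa)$ from $d(y)$ alone, uniformly in $y$.

Let $X\subseteq\kappa$ be defined in $L_\theta$ by a formula $\psi$ without parameters. Let $\varphi(x,\delta)$ say that $L_\beta\models\psi(x)$, where $\beta$ is obtained from $\delta$ as in \eqref{eq:beta}. For all $y<\kappa$ and $x<d(y)$,
\[
x\in X\iff\Her(\kappa)\models\varphi(x,d(y)).
\]
Using this for $x=y$ and for $x=h(y)$, together with Lemma~\ref{lem:los} and \eqref{eq:fixed}, we obtain
\[
\Theta([X])=\Theta(\|\varphi(\mathrm{id},d)\|)=\|\varphi(h,d)\|=[h^{-1}[X]].
\]
The class of $h$ is definable without parameters, so the $<_L$-least counterexample to $\Theta([X])=[h^{-1}[X]]$ would be definable without parameters. Hence this equation holds for all $X\subseteq\kappa$.

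The same argument gives $h'$ with $\Theta^{-1}([X])=[(h')^{-1}[X]]$ for all $X$. Taking preimages under $h\circ h'$ or $h'\circ h$ therefore fixes every class. By Lemma~\ref{lem:basic}(b), both compositions are the identity outside a bounded set. Hence $\Theta([X])=[h'[X]]$ for all $X$, and $\Theta$ is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:exist} with $S=\emptyset$ and Theorem~\ref{thm:zfc} settle every $\kappa>\omega_1$. Let $\Phi$ be an automorphism of $\Pw(\omega_1)/\fin$ that is trivial on all countable sets. It takes countable sets to countable sets. It takes no uncountable set to a countable one, because $2^{\aleph_0}<2^{\aleph_1}$. So it induces an automorphism of $\Pw(\omega_1)/I_{\omega_1}$, which is trivial by Theorem~\ref{thm:succ}. By Lemma~\ref{lem:lift}, $\Phi$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oca}]
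The extension has the form $L[S]$ with $S\subseteq\omega_2$, so Theorems~\ref{thm:exist} and~\ref{thm:zfc} settle every $\kappa>\omega_1$. By \cite{Vel93}, all automorphisms of $\Pw(\omega_1)/\fin$ are trivial under $\mathrm{OCA}_{\mathrm T}+\mathrm{MA}_{\aleph_1}$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

The hypothesis $V=L[S]$ in Theorem~\ref{thm:exist} cannot be replaced by GCH. To see this, apply the next proposition over $L$ at the least inaccessible cardinal. It is a counterpart of the negative half of the independence result of \cite{ShSt18}.

\begin{proposition}
If $\kappa$ is inaccessible, then $\mathrm{Add}(\kappa,\kappa^+)$ forces that $\Pw(\kappa)/\fin$ has no non-trivially non-trivial automorphism.
\end{proposition}

\begin{proof}
In $V[G]$, let $\Phi$ be trivial on every $\delta<\kappa$. By the $\kappa^+$-cc, $\langle f_\delta:\delta<\kappa\rangle$ is added by $\kappa$ many coordinates, so we may assume that it lies in $V$. Let $Y$ be the first Cohen subset of $\kappa$, and let $\Phi([X])=[Y]$. By \eqref{eq:member}, some $p_0\in G$ forces that, for each $\delta$, we have $x\in\dot X\leftrightarrow f_\delta(x)\in\dot Y$ for almost all $x<\delta$. Say that $p$ \emph{links} $x$ to $y$ if $p\Vdash(x\in\dot X\leftrightarrow y\in\dot Y)$.

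We claim that for densely many $p\le p_0$ there is $\beta<\kappa$ such that, for each $\delta$, $p$ links $x$ to $f_\delta(x)$ for almost all $x\in[\beta,\delta)$. Suppose there is no such $p$ below $p_1\le p_0$. Take a countable $M\prec\Her(\theta)$ containing these objects, and let $\delta=\sup(M\cap\kappa)$. We choose $p_1\ge p_2\ge\cdots$ and $x_1<x_2<\cdots$ in $M$. Given $p_n$, there is $\delta_n\in M\cap\kappa$ such that, for infinitely many $x\in M\cap\delta_n$ above the earlier points, $p_n$ does not link $x$ to $f_{\delta_n}(x)$. Pick such an $x_n$ with $f_{\delta_n}(x_n)=f_\delta(x_n)$, and let $p_{n+1}\le p_n$ force that the equivalence fails at $x_n$. A lower bound of the $p_n$ contradicts the choice of $p_0$.

Take $p\in G$ and $\beta$ as in the claim. Let the infinite ordinal $\eta<\kappa$ bound the part of $\dot Y$ decided by $p$. Then $p$ links each $x$ to at most one $y\ge\eta$. Call it $h(x)$, and put $h(x)=0$ if there is none. Since the $f_\delta$ are finite-to-one and $|\eta|^+<\kappa$, the class $\Phi^{-1}([\eta])$ has a bounded representative. After increasing $\beta$, we therefore have $f_\delta(x)\ge\eta$, and so $f_\delta(x)=h(x)$, for almost all $x\in[\beta,\delta)$. By Lemma~\ref{lem:glue}, $\Phi$ is trivial on $\kappa\setminus\beta$, and hence trivial.
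\end{proof}

Our construction uses the hulls of \S\ref{sec:hulls} directly, and we do not know which of the usual combinatorial principles would suffice.

\begin{question}
For inaccessible $\kappa$, do $\diamondsuit^+(\kappa)$ and $\square(\kappa)$ together imply that $\Pw(\kappa)/\fin$ has a non-trivially non-trivial automorphism?
\end{question}

The generic automorphism built in \cite{PZ} is also an involution. Our transpositions may overlap, and the proof does not give this extra property.

\begin{question}
Can the automorphism in Theorem~\ref{thm:exist} be chosen to be an involution?
\end{question}

\end{document}
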